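# Counting repeated names: a short proof of the semantic formula for longest reductions in linear logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Carvalho and Tortora de Falco proved that the relational interpretations of two cut-free untyped nets determine whether their cut is strongly normalizing and, if so, the exact length of its longest reduction. We give a short, self-contained proof of the full theorem. We attach names to the constructors in an experiment and count repeated names. Every reduction step, erasing or not, lowers this count, and its minimum is the length of the longest reduction. The proof uses no postponement, commutation or confluence argument.

## 1. The theorem and what is new

### Statement

We use the untyped nets of multiplicative exponential linear logic of [1], recalled in §2. A net $\pi$ is *strongly normalizing* (SN) if it has no infinite reduction and none of its reducts, including itself, contains a clash. Let $\mathrm{strong}(\pi)$ be the maximal length of a reduction from $\pi$ if $\pi$ is SN, and $\infty$ otherwise. We put $\inf\emptyset=\infty$.

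Fix a set $A$ of atoms. *Points* are given by
$$x,y::=(p,\alpha)\mid(p,*)\mid(p,x,y)\mid(p,[x_1,\dots,x_n])\qquad(p\in\{+,-\},\ \alpha\in A,\ n\ge0),$$
where brackets denote multisets. The dual $x^\perp$ flips all signs. The size $s(x)$ is the number of signs in $x$, extended additively to tuples and multisets. A *substitution* $\sigma$ replaces each $(+,\alpha)$ by a chosen point and $(-,\alpha)$ by its dual. It commutes with duality.

A net $\pi$ has two interpretations, both defined in §2. The relational interpretation $[\![\pi]\!]$ is a set of tuples $\mathbf x$ of points, indexed by the conclusions of $\pi$. Its variant $(\!|\pi|\!)$ is a set of pairs $(\mathbf x,W)$, where $W$ is a finite multiset of points. Write $|W|$ for its cardinality, and put
$$s_{\mathcal W}(\mathbf x,W)=s(\mathbf x)+s(W)+2|W|,\qquad \nu(\pi)=\inf\{s_{\mathcal W}(\mathbf x,W):(\mathbf x,W)\in(\!|\pi|\!)\}.$$

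A tuple $\mathbf x$ is *exhaustive* if $(+,[\,])$ does not occur in it. A *filling* of $\mathbf x$ is a pair $(\mathbf y,W)$ obtained as follows: replace each occurrence of $(-,[\,])$ by some $(-,M)$, choosing the multisets $M$ independently, and let $W$ be their sum.

**Theorem 1** (de Carvalho and Tortora de Falco [1]).

1. A net $\pi$ is SN if and only if $(\!|\pi|\!)\ne\emptyset$.
2. Let $A$ be infinite. Let $\theta$ be obtained from cut-free nets $\pi,\pi'$ by cutting a conclusion $c$ of $\pi$ against a conclusion $c'$ of $\pi'$. Then
$$\mathrm{strong}(\theta)=\inf\left\{\frac{s_{\mathcal W}(\mathbf z,W)+s_{\mathcal W}(\mathbf z',W')-\nu(\theta)}{2}-s(W+W')\right\}.\tag{1}$$
The infimum is over the $(\mathbf z,W)\in(\!|\pi|\!)$ and $(\mathbf z',W')\in(\!|\pi'|\!)$ such that $\sigma(\mathbf z_c)=\sigma(\mathbf z'_{c'})^\perp$ for some substitution $\sigma$.
3. Let $A$ be infinite and $\pi$ cut-free. Then $(\!|\pi|\!)$ is the set of substitution instances of fillings of exhaustive elements of $[\![\pi]\!]$.

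The set $(\!|\theta|\!)$ is the composite of $(\!|\pi|\!)$ and $(\!|\pi'|\!)$: match dual components at $c$ and $c'$, drop them, and add the multisets. Thus $[\![\pi]\!]$ and $[\![\pi']\!]$ determine $\mathrm{strong}(\theta)$. In [1], part 3 is stated using only the *atomic* exhaustive elements. We prove that form too.

### Previous work

The only proof of Theorem 1 that I know is the one in [1]. It has four layers.

1. Erasing steps are postponed, and SN is reduced to SN for non-erasing steps, using results of Pagani and Tortora de Falco [3].
2. A commutation lemma and a count of cuts turn any reduction into a canonical one that is at least as long.
3. A key lemma, adapted from de Carvalho, Pagani and Tortora de Falco [2], follows experiments of minimal size along the canonical reduction.
4. Several structural inductions compare sizes of experiments with sizes of points.

For the λ-calculus, this line of work starts with de Carvalho [4]. Bernadet and Graham-Lengrand [5] measured longest reductions by non-idempotent types, and Accattoli, Graham-Lengrand and Kesner [6] gave a simpler treatment by tight typings. Accattoli [7] clarified the passage from derivations to types for head and leftmost reduction. These λ-calculus results do not cover nets.

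### What is new

In §2 we let an experiment $e$ give a name to each occurrence of a node, and we define
$$\mathrm{rep}(e)=\#\{\text{node occurrences}\}-\#\{\text{distinct names of these occurrences}\}.$$

**Theorem 2.** For every net $\pi$,
$$\mathrm{strong}(\pi)=\inf\{\mathrm{rep}(e):e\text{ is an experiment of }\pi\}.$$

The idea is that the two nodes meeting at a cut have the same name, and a reduction step only deletes node occurrences from an experiment. So each step destroys a repetition, and erasing further material cannot create one.

This observation replaces layers 1 and 2 entirely. Of layer 3 we keep only the transport of experiments along one step, which we prove in full; minimal experiments need no analysis. Layer 4 becomes one double-counting identity and a relabelling. No lemma of [1], [2] or [3] is assumed.

The other ingredients are known. Experiments are due to Girard [8]. Their presentation by sets of copies follows the thick subtrees of Boudes [9]; see also [10]. The "slack" used below is the usual weakening rule of intersection type systems. The reduction strategy in §4 is that of [1], and relabelling by fresh atoms comes from [2, 4]. Tracking reductions by labels goes back at least to Lévy [11].

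## 2. Nets and experiments

### Nets

The nesting of boxes divides a net into *regions*, the ground structures of [1]. They form a finite rooted tree, whose root has depth $0$.

We write *edge* for "logical edge" and *node* for "link with a logical conclusion". The ♭-links and structural edges of [1] only record which edges feed which ?-link. We omit them and call those edges the *inputs* of the ?-node. The nodes are then as follows.

- An axiom has two conclusions and no input. Every other node has one conclusion.
- A $1$-node or ⊥-node has no input.
- A ⊗-node or ⅋-node has two ordered inputs in its own region.
- A !-node has one input, the main conclusion of its box, which lies in the corresponding child region.
- A ?-node has $q\ge0$ inputs, each in its own region or a descendant of it. If $q=0$, it is a *weakening*.

The conclusions of a node lie in its region. A *cut* has as premises two edges of one region. Every edge is a conclusion of exactly one node. It also has exactly one use: as an input, as a premise of a cut, or as a conclusion of the net, in the root region. The dependency of nodes on their inputs is acyclic. Let $\|\pi\|$ be the number of edges of $\pi$.

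There are four reduction steps.

- **Axiom.** An axiom has conclusions $a,b$, and $b$ is cut against $c$. Delete the axiom, the cut, $a$ and $b$. The edge $c$ takes over the use of $a$.
- **1/⊥.** Delete the cut, the two nodes and their conclusions.
- **⊗/⅋.** Do the same, then cut the two left inputs together and the two right inputs together.
- **!/?.** A !-node $o$ is cut against a ?-node $w$ with inputs $a_1,\dots,a_q$, lying in regions $R_1,\dots,R_q$. Delete the cut, the two nodes, their conclusions and the box of $o$. For each $h$, insert a *replica* of the contents of the box, merge its outermost region into $R_h$, and cut its main conclusion against $a_h$. If an edge of the box was an input of a ?-node outside the box, its $q$ replicas become inputs of that node.

A !/? cut or step with $q=0$ is *erasing*. A cut of none of these four shapes is a *clash*.

Nets must have acyclic switchings in each region. Reduction preserves this standard condition [12], as the statement of Theorem 1 presupposes. We use two immediate consequences. The two conclusions of an axiom are never cut together. In a !/? cut, no $a_h$ lies inside the box of $o$.

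### Experiments

A *named point* is a point in which each subterm occurrence carries a natural number, its *name*. Duality flips signs and keeps names.

An *experiment* $e$ of $\pi$ first chooses a finite set $C(R)$ of *copies* of each region $R$. The root has one copy. For each child $S$ of $R$ there is a surjection $C(S)\to C(R)$, so every region has a copy. A copy $j$ lies *over* $i$ if a composite of zero or more of these maps sends $j$ to $i$. An *occurrence* of an edge, node or cut of $R$ is that item together with some $i\in C(R)$.

The experiment labels each edge occurrence by a named point $e(a,i)$. It also gives each occurrence of a ?-node a finite multiset of named points, its *slack*. For $i\in C(R)$ and an edge $a$ in $R$ or a descendant, let $e[a,i]$ be the multiset of the labels $e(a,j)$ with $j$ over $i$.

The following equations must hold at every copy $i$. The two conclusions of an axiom have dual labels, and so do the two premises of a cut. The conclusion of any other node has the label below, with an arbitrary outermost name.

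| Node | Label of its conclusion |
|---|---|
| $1$ | $(+,*)$ |
| ⊥ | $(-,*)$ |
| ⊗ with inputs $a,b$ | $(+,e(a,i),e(b,i))$ |
| ⅋ with inputs $a,b$ | $(-,e(a,i),e(b,i))$ |
| ! with input $a$ | $(+,e[a,i])$ |
| ? with inputs $a_1,\dots,a_q$ | $(-,\ e[a_1,i]+\dots+e[a_q,i]+\text{slack})$ |

We use the following notation.

- $\mathrm{res}(e)$ is the tuple of labels of the conclusions of $\pi$.
- $W(e)$ is the sum of all slacks.
- $\|e\|$ is the number of edge occurrences. Thus $\|e\|\ge\|\pi\|$.

An experiment is *strict* if only weakenings have nonempty slack. Forgetting names, we define
$$(\!|\pi|\!)=\{(\mathrm{res}(e),W(e)):e\text{ is a strict experiment of }\pi\}.$$
An *ordinary experiment* is defined like an experiment, except that it has no names and no slack, and its maps $C(S)\to C(R)$ need not be onto. The set $[\![\pi]\!]$ consists of the results of ordinary experiments.

These are the interpretations of [1]. The copies of a box over $i$ just index the multiset of experiments that [1] assigns to that box. Names impose no restriction, since they can all be $0$.

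Finally, the *name of a node occurrence* is the outermost name of the label of its conclusion. For an axiom, the two conclusions give the same name. This defines $\mathrm{rep}(e)$. We will use one obvious fact:

> Deleting a node occurrence lowers $\mathrm{rep}$ by one if another occurrence has the same name, and leaves it unchanged otherwise.

## 3. One reduction step

**Lemma 3.** Let $\pi\to\pi'$ reduce a cut in region $R$.

**(a)** Every experiment $e$ of $\pi$ yields an experiment $e'$ of $\pi'$ with $\mathrm{rep}(e')<\mathrm{rep}(e)$.

**(b)** If the step is non-erasing and $e$ is strict, then $e'$ is strict and
$$\mathrm{res}(e)=\mathrm{res}(e'),\qquad W(e)=W(e'),\qquad\|e\|=\|e'\|+2|C(R)|.\tag{2}$$

**(c)** If the step is non-erasing, every strict experiment $e'$ of $\pi'$ yields a strict experiment $e$ of $\pi$ satisfying (2) and
$$\mathrm{rep}(e)=\mathrm{rep}(e')+|C(R)|.$$
The regions of depth at most that of $R$ have the same copies in $e$ and $e'$.

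*Proof.* **Axiom step.** For $i\in C(R)$ we have $e(a,i)=e(b,i)^\perp=e(c,i)$. So $e$ restricts to an experiment $e'$ of $\pi'$. Conversely, these equations extend any $e'$ to $\pi$. For each $i$, the two experiments differ by two edge occurrences and one axiom occurrence. The latter has the same name as the surviving node that produces $c$. This gives (a)–(c).

**Steps 1/⊥ and ⊗/⅋.** At each $i\in C(R)$, the cut equation says exactly that the two nodes have the same name and that their corresponding inputs, if any, have dual labels. So $e$ restricts to $\pi'$, losing for each $i$ two equally named node occurrences and their conclusions. Conversely, extend $e'$ by the equations of the two nodes, giving them a common fresh name for each $i$. This gives (a)–(c).

**Step !/?, forwards.** Let $S$ be the outermost region of the box of $o$, and $b$ its main conclusion. For $j\in C(S)$, the *block* of $j$ consists of all copies over $j$, with their labels and slacks.

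At $i\in C(R)$, the cut equation says that $o$ and $w$ have the same name and that
$$e[b,i]^\perp=e[a_1,i]+\dots+e[a_q,i]+\mathrm{slack}(w,i).\tag{3}$$
For each $i$, choose a matching of equal elements between the two sides. This gives a partition
$$C(S)=J_0\sqcup J_1\sqcup\dots\sqcup J_q,$$
where $J_0$ is matched with the slack. For $h\ge1$ it also gives a bijection $\varphi_h:J_h\to C(R_h)$. The copies $j$ and $\varphi_h(j)$ lie over the same copy of $R$, and $e(b,j)^\perp=e(a_h,\varphi_h(j))$.

Define $e'$ by deleting the occurrences of $o$ and $w$ and treating the blocks as follows.

- For $h\ge1$ and $j\in J_h$, give the block of $j$ to the $h$-th replica, identifying $j$ with $\varphi_h(j)$.
- For $j\in J_0$, discard the block of $j$. Each label that it supplied to a ?-occurrence outside the box is added to the slack of that occurrence.

The maps between copies are still onto, and the equations inside the retained blocks are unchanged. The new cuts satisfy their equations by the choice of the $\varphi_h$. The only other equations affected belong to ?-nodes outside the box that had inputs inside it. Such a node lies in $R$ or an ancestor of $R$. Each retained block stays over the same copy of $R$, and discarded labels have become slack. So each occurrence of the node collects the same multiset as before.

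Thus $e'$ is an experiment. No node occurrence was created or renamed, and equally named occurrences of $o$ and $w$ were deleted. This proves (a).

If $q\ge1$ and $e$ is strict, then $w$ has no slack, so $J_0=\emptyset$. Only the occurrences of $o$, $w$ and their conclusions disappear, and no slack changes. Since $q\ge1$, a ?-node of $\pi'$ is a weakening exactly when the node it comes from is one. This proves (b).

**Step !/?, backwards.** Let $q\ge1$ and let $e'$ be strict. Put
$$C(S)=C(R_1)\sqcup\dots\sqcup C(R_q).$$
This set maps onto $C(R)$ because $q\ge1$. For $j$ in the $h$-th summand, take as its block the data of the $h$-th replica over $j$. Keep the data outside the replicas. As above, all surviving nodes satisfy their equations.

Label $o$ and $w$ by their equations, with empty slack and a common fresh name for each $i\in C(R)$. The equations of the $q$ new cuts of $\pi'$ add up to (3). So we obtain a strict experiment $e$. For each $i$ it has two additional node occurrences, their two conclusions, and one additional name. This proves (c). ∎

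## 4. The longest reduction

### Upper bound

A net with an experiment has no clash. Indeed, every cut has an occurrence, and by the table two non-axiom nodes with dual labels are of dual kinds.

By Lemma 3(a), every reduct of such a net has an experiment, and the non-negative integer $\mathrm{rep}$ drops at each step. Hence
$$\mathrm{strong}(\pi)\le\mathrm{rep}(e)\qquad\text{for every experiment }e\text{ of }\pi.\tag{4}$$

### An experiment attaining the bound

Let $\rho$ be a net with $k$ cuts, all erasing. Define a strict experiment $e_\rho$ as follows.

Take one copy of each region, and label the conclusions of each axiom by $(+,*)$ and $(-,*)$. Set aside the $k$ weakenings that meet a cut; their conclusions are not inputs of any node. Compute all other labels from the table, with empty slack, and give all the nodes not set aside distinct names. Finally, each of the $k$ weakenings faces a named label $(+,[x])$. Give it the dual label, and hence the slack $[x^\perp]$. Then
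$$\|e_\rho\|=\|\rho\|,\qquad |W(e_\rho)|=\mathrm{rep}(e_\rho)=k.$$

**Proposition 4.** Let $\pi$ be SN. Repeatedly reduce a non-erasing cut, of least depth among the non-erasing cuts. After some number $n$ of steps this reaches a net $\rho$ with $k$ cuts, all erasing. Then $\pi$ has a strict experiment $e$ with
$$\|e\|=\|\rho\|+2n,\qquad|W(e)|=k,\qquad\mathrm{rep}(e)=n+k=\mathrm{strong}(\pi).$$

*Proof.* Let $d_1,\dots,d_n$ be the depths of the cuts reduced. A step at depth $d$ creates no cut at smaller depth, and erasing cuts at smaller depth remain erasing. Therefore $d_1\le\dots\le d_n$.

Start from $e_\rho$ and undo the steps by Lemma 3(c). When we come to step $r$, every region of depth at most $d_r$ has one copy. This was true for $e_\rho$, and the steps already undone did not change it, since their depths are at least $d_r$. So $|C(R)|=1$ each time. Undoing a step therefore adds $2$ to the number of edge occurrences, adds $1$ to $\mathrm{rep}$, and preserves $W$. This gives $e$, with $\mathrm{rep}(e)=n+k$.

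Now reduce the cuts of $\rho$, deepest first. Each step erases a box containing no cut, and the other cuts remain erasing. This takes exactly $k$ steps, so $\mathrm{strong}(\pi)\ge n+k$. The reverse inequality is (4). ∎

**Proof of Theorem 2 and of Theorem 1(1).** If $\pi$ has an experiment, it is SN by (4). If $\pi$ is SN, Proposition 4 gives a strict experiment attaining equality in (4). ∎

*Example.* Let the box of $o_1$ contain an axiom. One conclusion is the main conclusion of the box, and the other is the only input of an outside ?-node $v$. Cut $o_1$ against a weakening $w$. Cut $v$ against a !-node $o_2$ whose box contains a $1$-node.

With one copy of each region, the equations force equal names exactly on the pairs $\{o_1,w\}$, $\{o_2,v\}$ and $\{\mathrm{ax},1\}$. Using three names gives $\mathrm{rep}=3$. The longest reduction has three steps: $o_2/v$, the axiom step, and $o_1/w$. If we erase $o_1$ first, $\mathrm{rep}$ falls to $1$, and only one step remains.

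## 5. Reading the length from the interpretations

From now on we forget names. For a strict experiment $e$, define:

- $K(e)$, the total size of the labels on occurrences of cut premises;
- $X(e)\ge0$, the sum of $s(x)-1$ over all occurrences of axiom conclusions, where $x$ is the label;
- $m(e)=\|e\|+2|W(e)|$.

Let $\mu(\pi)$ be the infimum of $m(e)$ over the strict experiments of $\pi$.

**Lemma 5.** Every strict experiment satisfies
$$s(\mathrm{res}(e))+K(e)=\|e\|+X(e)+s(W(e)).$$

*Proof.* Let $I$ be the total size of the labels on occurrences of inputs. Sum the sizes of the labels of all edge occurrences in two ways.

Grouping edges by their use gives $s(\mathrm{res}(e))+K(e)+I$.

Now group them by the node that produces them. The label of a non-axiom conclusion has size $1$, plus the sizes of the input labels it collects, plus the size of any slack. Each input occurrence is collected exactly once. An axiom conclusion contributes $1+(s(x)-1)$. The total is $\|e\|+I+s(W(e))+X(e)$. ∎

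**Proposition 6.** If $\pi$ is SN, then $\mathrm{strong}(\pi)=(\mu(\pi)-\nu(\pi))/2$.

*Proof.* Take $n,k,\rho$ from Proposition 4. It suffices to show that
$$\mu(\pi)=\|\rho\|+2n+2k\qquad\text{and}\qquad\nu(\pi)=\|\rho\|.$$

Let $f$ be any strict experiment of $\rho$. Each cut occurrence has labels $(-,M)$ and $(+,M^\perp)$, where $M$ is the slack of its weakening. Here $M$ is nonempty, because the box has a copy over each copy of its parent region. This cut occurrence contributes $2+2s(M)$ to $K(f)$. Hence
$$|W(f)|\ge k,\qquad K(f)\le2|W(f)|+2s(W(f)),\tag{5}$$
with equality in both for $f=e_\rho$.

By Lemma 3(b), any strict experiment $e$ of $\pi$ yields such an $f$ with
$$m(e)\ge m(f)+2n\ge\|\rho\|+2k+2n.$$
The experiment of Proposition 4 attains this value. This computes $\mu(\pi)$.

By Lemma 3(b,c), $(\!|\pi|\!)=(\!|\rho|\!)$. By (5) and Lemma 5,
$$s_{\mathcal W}(\mathrm{res}(f),W(f))\ \ge\ s(\mathrm{res}(f))+K(f)-s(W(f))\ =\ \|f\|+X(f)\ \ge\ \|\rho\|,$$
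with equality throughout for $f=e_\rho$. This computes $\nu(\pi)$. ∎

For the rest of the section, $A$ is infinite. We use two observations about a strict experiment $f$.

First, applying a substitution $\sigma$ to all labels and slacks gives a strict experiment $\sigma f$, with $m(\sigma f)=m(f)$.

Second, if the net is cut-free, $f$ has a *generic form* $f^\circ$. Keep the copies. Relabel each axiom occurrence by a pair $(+,\alpha),(-,\alpha)$, and replace each element of each slack by some $(+,\alpha)$, using a fresh atom every time. Recompute the other labels from the table. There are no cut equations to check, so $f^\circ$ is a strict experiment, and
$$X(f^\circ)=0,\qquad m(f^\circ)=m(f),\qquad f=\sigma f^\circ,$$
where $\sigma$ sends each new $(+,\alpha)$ to the point it replaced.

**Proof of Theorem 1(2).** Call strict experiments $f$ of $\pi$ and $f'$ of $\pi'$ *compatible* if some substitution $\sigma$ makes their labels at $c$ and $c'$ dual. The infimum in (1) ranges over the elements of $(\!|\pi|\!)$ and $(\!|\pi'|\!)$ given by compatible pairs.

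For such a pair, $\sigma f$ and $\sigma f'$ together form a strict experiment of $\theta$. If $\theta$ is not SN, there is therefore no compatible pair, and both sides of (1) are $\infty$.

Suppose that $\theta$ is SN. Since $\pi$ is cut-free, $K(f)=0$, and Lemma 5 gives
$$s_{\mathcal W}(\mathrm{res}(f),W(f))-2s(W(f))=m(f)+X(f).$$
The same holds for $f'$. So the expression inside the infimum in (1) is
$$\tfrac12\bigl(m(f)+m(f')+X(f)+X(f')-\nu(\theta)\bigr).\tag{6}$$
The experiment formed by $\sigma f$ and $\sigma f'$ shows that $m(f)+m(f')\ge\mu(\theta)$. Thus (6) is at least $(\mu(\theta)-\nu(\theta))/2$.

Conversely, take a strict experiment of $\theta$ attaining $\mu(\theta)$. Restrict it to $\pi$ and $\pi'$, and take generic forms with disjoint sets of atoms. A single substitution restores both restrictions, so the generic forms are compatible. For them, (6) equals $(\mu(\theta)-\nu(\theta))/2$. Proposition 6 now gives (1). ∎

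**Proof of Theorem 1(3).** Let $f$ be a strict experiment of the cut-free net $\pi$. Empty the slacks of $f^\circ$ and recompute the labels. This gives an ordinary experiment. Its result $\mathbf x$ is exhaustive, because its axiom labels are signed atoms and its maps between copies are onto. The pair $(\mathrm{res}(f^\circ),W(f^\circ))$ is a filling of $\mathbf x$, and $(\mathrm{res}(f),W(f))$ is an instance of this pair.

Conversely, take an ordinary experiment with exhaustive result $\mathbf x$. Since there are no cuts, the syntax forest of $\mathbf x$ is the forest of non-axiom node occurrences, with the labels of axiom conclusions grafted on. In particular every label occurs in $\mathbf x$. This has two consequences.

- No !-occurrence is labelled $(+,[\,])$. So the maps between copies are onto, and every ?-node with an input collects a nonempty multiset.
- No axiom label contains an empty multiset, since otherwise that label or its dual would contain $(+,[\,])$.

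The occurrences of $(-,[\,])$ in $\mathbf x$ are thus exactly the weakening occurrences. Filling them amounts to choosing slacks for the weakenings and recomputing the labels. So every filling of $\mathbf x$ lies in $(\!|\pi|\!)$, and so do its instances. ∎

**The atomic form of part 3.** An element $\mathbf x_0\in[\![\pi]\!]$ is *atomic* if, whenever $\mathbf x_0=\tau(\mathbf x_1)$ with $\mathbf x_1\in[\![\pi]\!]$, the substitution $\tau$ sends the atoms of $\mathbf x_1$ to signed atoms. We check that atomic elements suffice in part 3.

Given an exhaustive $\mathbf x\in[\![\pi]\!]$, write $\mathbf x=\sigma(\mathbf x_0)$ with $\mathbf x_0\in[\![\pi]\!]$. Choose $\mathbf x_0$ with as few occurrences of subterms other than signed atoms as possible. Then $\mathbf x_0$ is atomic by minimality, and exhaustive because $\mathbf x$ is.

Each atom of $\mathbf x_0$ comes from an axiom label, so it occurs with both signs. As $\mathbf x$ is exhaustive, $\sigma$ therefore inserts no empty multiset. Hence $\mathbf x_0$ and $\mathbf x$ have the same occurrences of $(-,[\,])$. Any filling of $\mathbf x$ is then an instance of a filling of $\mathbf x_0$ by fresh atoms. ∎

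## 6. Two by-products

Proposition 4 shows that reducing non-erasing cuts shallowest first, and then erasing cuts deepest first, gives a longest reduction. In [1], the existence of a longest reduction of this shape is a prerequisite proved by rewriting. Here it is a consequence.

The conservation theorem of [1] also follows directly. Suppose that non-erasing steps lead from $\pi$ to a net $\rho$ whose cuts are all erasing. Lemma 3(c) carries $e_\rho$ back to an experiment of $\pi$, so $\pi$ is SN by (4).
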